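\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cNc}{\hat{\mathcal{N}}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Energy-constrained private and quantum capacities of arbitrary channels and their low-energy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends the theory of energy-constrained quantum and private communication in two directions. We first prove that, for every channel on separable Hilbert spaces and every positive energy observable, the two capacities equal the regularized coherent and private informations, and that both are single-letter if the channel is degradable. This removes the Gibbs and finite output-entropy hypotheses of Wilde and Qi and supplies the private coding theorem that they left open. We then remove the regularization, to leading order, at low energy. Suppose that the observable has a nondegenerate ground state of energy zero and a finite partition function at some temperature. Then, for every channel, both capacities at energy $w\to0$ equal $(\kappa+o(1))\,w\ln(1/w)$, where $\kappa$ is determined by one operator inequality on a single channel input. In finite dimensions the remainder is $O(w)$, and evaluating it is as hard as evaluating unconstrained capacities. The converse rests on a second-order expansion of entanglement entropy whose error is independent of dimension. We finally compute $\kappa$ for all bosonic Gaussian channels and for the loss-dephasing channel.
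\end{abstract}

\maketitle

\section{Introduction}

The quantum and private capacities of a finite-dimensional channel are given by the coherent information \cite{Lloyd,Shor,Devetak} and the private information \cite{Devetak,CWY}, optimized over arbitrarily many channel uses. This regularization cannot be dropped in general \cite{Cubitt}. The two capacities can differ \cite{HHHLO}, and two channels of zero quantum capacity can have positive capacity together \cite{SY}. For degradable channels, the capacities coincide and one use suffices \cite{DS,Smith}.

Wilde and Qi \cite{WQ} developed the corresponding theory for infinite-dimensional channels with an energy constraint. They assume that the energy observable $G$ has a finite partition function at every temperature and that the output entropy is bounded under the constraint. Under these hypotheses, they show that the quantum capacity is the regularized coherent information, that the regularized private information bounds the private capacity from above, and that degradable channels have a single-letter formula. They ask whether the bound on the private capacity is achievable. Related later work includes finite-dimensional approximation of capacities under a growth condition on $G$ \cite{ShirokovApprox}, a direct theorem for cost-constrained wiretap channels with classical input and infinite-dimensional outputs \cite{Frey}, and an information-spectrum formula for quantum capacity that allows separable output spaces \cite{Spectrum}.

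A regularized formula gives no direct way to evaluate a capacity, and recent progress on this problem concerns channels with little noise. Single-letter formulas are now known for low-noise finite-dimensional channels \cite{Bhalerao,MaoFang} and low-noise Gaussian channels \cite{Mele}, including phase-insensitive ones above an energy threshold \cite{Pirandola,Zhuang}. Less is known when the noise is arbitrary and the signal is weak. Ding, Pavlichin, and Wilde \cite{DPW} studied capacities per unit cost, but their single-letter expressions for quantum and private communication assume degradability. Zhuang \cite{Zhuang} estimated the rate per photon of the thermal attenuator with a weak bath. Siddhu \cite{Siddhu} and Singh and Datta \cite{SD} showed that the coherent information can grow like $\varepsilon\ln(1/\varepsilon)$ near a pure input, and they used this effect to detect positive capacity and nonadditivity. Their arguments give lower bounds only.

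Our main result is that this lower bound is the exact low-energy behavior of both capacities, for every channel. Let $|0\rangle$ be the ground state of $G$, and let $p$ and $q$ be the support projections of its images under the channel $\cN$ and a complementary channel $\cNc$. Define
\begin{equation}
\Delta\equiv\cNc^{\dag}(q)-\cN^{\dag}(p),\qquad
\kappa\equiv\min\{k\geq0:\Delta\leq kG\}. \label{eq:kappa}
\end{equation}
We prove that the quantum and private capacities at energy $w$ satisfy
\begin{equation}
\lim_{w\to0}\frac{Q(\cN,G,w)}{w\ln(1/w)}=\lim_{w\to0}\frac{P(\cN,G,w)}{w\ln(1/w)}=\kappa. \label{eq:law}
\end{equation}
To our knowledge, this is the first single-letter asymptotic formula for these capacities that places no condition on the channel. The paper's contributions are as follows:
\begin{itemize}
\item Section~\ref{sec:coding} proves the quantum and private coding theorems with no hypothesis on the channel or on the positive observable (Theorem~\ref{thm:coding}), along with the single-letter formula for all degradable channels (Theorem~\ref{thm:degradable}).
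\item Section~\ref{sec:expansion} approximates the entanglement entropy of a perturbed vector by a quadratic function of the perturbation (Lemma~\ref{lem:quadratic}). The error does not depend on the dimension or on the smallest Schmidt coefficient.
\item Section~\ref{sec:low} proves \eqref{eq:law} (Theorem~\ref{thm:low}). It also decides, for every finite-dimensional channel, whether the capacities per unit cost are finite (Corollary~\ref{cor:cost}).
\item Section~\ref{sec:gaussian} reduces $\kappa$ to a matrix eigenvalue for every multimode Gaussian channel (Theorem~\ref{thm:gaussian}).
\item Section~\ref{sec:discussion} treats a non-Gaussian example and shows that the hypotheses and the remainder in Theorem~\ref{thm:low} cannot simply be discarded.
\end{itemize}
Section~\ref{sec:conclusion} lists some open questions.

The operator $\Delta$ and the idea behind the lower bound in \eqref{eq:law} come from \cite{Siddhu,SD}. The proofs in Section~\ref{sec:coding} reduce to the known finite-dimensional theorems and reuse steps from \cite{Holevo,WQ,DS,Smith}; their private direct part is close to the result of \cite{Frey}. The main new argument is the converse in \eqref{eq:law}.

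\section{Quantum information preliminaries}

\subsection{Quantum states and channels}

All Hilbert spaces are separable, and all logarithms are natural. A channel $\cN$ from $A$ to $B$ has an isometric extension $V:A\to BE$, and tracing out $B$ gives the complementary channel $\cNc$. The channel is degradable if $\cNc=\mathcal{D}\circ\cN$ for some channel $\mathcal{D}$. We write $\|X\|_2$ for the Hilbert--Schmidt norm, $\|X\|_\infty$ for the operator norm, and $\langle X,Y\rangle\equiv\Tr X^\dag Y$. Logarithms and inverses of positive operators are taken on their supports.

An energy observable is any positive self-adjoint operator $G$, possibly unbounded or with continuous spectrum. The energy $\Tr G\rho\in[0,\infty]$ is defined through the spectral measure. For $n$ uses we set $\overline{G}_n\equiv\frac1n\sum_iG_i$, where $G_i$ acts on the $i$th input.

\subsection{Quantum entropies and information}

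For a positive operator $\sigma$ of finite rank, we use the homogeneous entropy
\begin{equation}
H(\sigma)\equiv-\Tr\sigma\ln\sigma+(\Tr\sigma)\ln\Tr\sigma .
\end{equation}
All linear entropy inequalities then hold without normalization. In particular, strong subadditivity holds, as does weak monotonicity, $H(A|Z)+H(A|Z')\geq0$ for disjoint systems $A,Z,Z'$. We need two consequences of the basic inequalities:
\begin{align}
|H(BZ)-H(EZ)|&\leq H(BE), \label{eq:apriori}\\
H(L\sigma L^\dag)&\leq\|L\|_\infty^2H(\sigma). \label{eq:contract}
\end{align}
The first follows from $H(BE)+H(EZ)\geq H(B)+H(Z)\geq H(BZ)$. For the second, $L\sigma L^\dag$ has the same nonzero spectrum as $\sqrt\sigma L^\dag L\sqrt\sigma\leq\|L\|_\infty^2\sigma$, and $H$ is monotone because it is nonnegative, concave, and homogeneous.

Mutual information is defined through the relative entropy $D$, and $H(R|B)\equiv H(R)-I(R;B)$ when $\dim R<\infty$. If two states of $RB$ satisfy $\frac12\|\rho-\sigma\|_1\leq\theta\leq1$, the Alicki--Fannes--Winter (AFW) inequality \cite{Winter} gives
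\begin{equation}
|H(R|B)_\rho-H(R|B)_\sigma|\leq2\theta\ln\dim R+g(\theta), \label{eq:afw}
\end{equation}
where $g(\theta)\equiv(1+\theta)\ln(1+\theta)-\theta\ln\theta$. The mutual information thus changes by at most twice this amount.

For an input $\rho$ of finite rank with purifying system $R$, the coherent information is $I_c(\rho,\cN)\equiv I(R;B)-H(R)$. For a finite input ensemble with classical label $U$, the private information is $I(U;B)-I(U;E)$. Both are finite even when the output entropies are infinite.

These quantities can be approximated by truncating the output. Let $\Pi_k$ be finite-rank projections increasing to the identity on $B$, and let $b_0$ be a unit vector in the range of $\Pi_1$. Consider the isometry
\begin{equation}
b\mapsto\Pi_kb\otimes|\emptyset\rangle+b_0\otimes(I-\Pi_k)b, \label{eq:truncate}
\end{equation}
where $|\emptyset\rangle$ is orthogonal to $B$ and the second factor is given to the environment. It converges strongly to $b\mapsto b\otimes|\emptyset\rangle$. By \eqref{eq:afw}, the informations of the truncated channel converge to those of $\cN$. Hence the standard identities \cite{SW}
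\begin{equation}
I_c(\rho,\cN)=\tfrac12[I(R;B)-I(R;E)]=I(U;B)-I(U;E) \label{eq:identity}
\end{equation}
carry over from finite dimensions. Here $U$ labels any finite pure-state ensemble with average $\rho$.

In the proof of Theorem~\ref{thm:degradable}, we also use Shirokov's extension of the conditional mutual information $I(R;F|E)$ to all states \cite{ShirokovCMI}. It is nonnegative and lower semicontinuous, obeys the chain rule, does not increase under channels on $R$, and averages over a classical conditioning register. It equals $I(R;FE)-I(R;E)$ when $I(R;E)$ is finite.

\section{Energy-constrained quantum and private capacities}

We use the four tasks of \cite{WQ}, with an energy budget $w>\inf\operatorname{spec}G$. A code has block length $n$, size $M$, and error $\varepsilon$.

A quantum code consists of an encoding channel from $\mathbb{C}^M$ to $A^n$ and a decoding channel from $B^n$ to $\mathbb{C}^M$. Every encoded state $\rho$ must satisfy $\Tr\overline{G}_n\rho\leq w$, and every pure input, with its reference, must be recovered with fidelity at least $1-\varepsilon$. Entanglement transmission imposes these two conditions only on the maximally entangled input.

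A private code consists of states $\rho_1,\dots,\rho_M$ on $A^n$ and a measurement on $B^n$. For every message $u$, we require that $\Tr\overline{G}_n\rho_u\leq w$, that the decoding error be at most $\varepsilon$, and that $\frac12\|\cNc^{\otimes n}(\rho_u)-\sigma_{E^n}\|_1\leq\varepsilon$ for a fixed state $\sigma_{E^n}$. Secret key transmission imposes these three conditions only on average over $u$.

Each capacity is the supremum of the rates $(\ln M)/n$ achievable with $\varepsilon\to0$ as $n\to\infty$. We denote the four capacities, in the order above, by $Q$, $\overline{Q}$, $P$, and $\overline{P}$. By definition, $Q\leq\overline{Q}$ and $P\leq\overline{P}$.

Let $I_c(\cN,G,w)$ be the supremum of the coherent information over finite-rank inputs of energy at most $w$. Let $I_p(\cN,G,w)$ be the supremum of the private information over finite ensembles of average energy at most $w$. Product inputs make both quantities superadditive, so that the limits
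\begin{equation}
I_c^\infty(w)\equiv\lim_{n\to\infty}\frac1nI_c(\cN^{\otimes n},\overline{G}_n,w),\qquad
I_p^\infty(w)\equiv\lim_{n\to\infty}\frac1nI_p(\cN^{\otimes n},\overline{G}_n,w)
\end{equation}
exist in $[0,\infty]$ and equal the suprema over $n$. By \eqref{eq:identity}, $I_c^\infty\leq I_p^\infty$.

Fix a pure state $\psi_*$ of energy $w_*<w$. Truncating spectral decompositions and mixing in a small amount of $\psi_*$ changes the informations arbitrarily little, by \eqref{eq:afw} and \eqref{eq:identity}. In both suprema we may therefore use only finite-rank states, with average energy strictly below $w$.

\section{Coding theorems for arbitrary channels and energy observables}\label{sec:coding}

\begin{theorem}\label{thm:coding}
Let $\cN$ be any channel, $G$ any energy observable, and $w>\inf\operatorname{spec}G$. Then
\begin{equation}
Q(\cN,G,w)=\overline{Q}(\cN,G,w)=I_c^\infty(w),\qquad
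P(\cN,G,w)=\overline{P}(\cN,G,w)=I_p^\infty(w).
\end{equation}
\end{theorem}

\begin{proof}
We begin with achievability. We use the unconstrained finite-dimensional theorems: any rate below the coherent information is achievable by quantum codes, and any rate below the private information by private codes, with the worst-case error criteria above \cite{Devetak,CWY,BKN,Book}.

By treating a block of uses as one channel, it suffices to consider a single-use input or ensemble of finite rank whose average $\rho$ has energy below $w$. The support $\mathcal{S}$ of $\rho$ is finite-dimensional and lies in the domain of $G^{1/2}$. Thus the quadratic form of $G$ defines a matrix $G_{\mathcal{S}}$ on $\mathcal{S}$.

Restrict the input to $\mathcal{S}$ and truncate the output by \eqref{eq:truncate}. This gives a finite-dimensional channel $\mathcal{M}$ with an arbitrarily small change in the information. A code for $\mathcal{M}$ is a code for $\cN$, because the receiver can perform the truncation and the environment of $\mathcal{M}$ contains that of $\cN$.

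Let $\mathcal{T}_l\subseteq\mathcal{S}^{\otimes l}$ be the spectral subspace of $\overline{(G_{\mathcal{S}})}_l$ for the interval $[0,w]$. By the law of large numbers, $\rho^{\otimes l}$ has weight tending to one on $\mathcal{T}_l$. Project the $l$-fold purification, or the $l$-fold classical--quantum state, onto $\mathcal{T}_l$ and normalize. The state changes by $o(1)$ in trace norm, so that by \eqref{eq:afw} its information changes by $o(l)$.

Now apply the unconstrained theorem to the restriction of $\mathcal{M}^{\otimes l}$ to $\mathcal{T}_l$. Every state on a tensor power of $\mathcal{T}_l$ meets the energy constraint, and leftover uses can be filled with $\psi_*$. This proves $Q\geq I_c^\infty$ and $P\geq I_p^\infty$.

For the private converse, let $U$ be the uniform message of a secret key transmission code. Fano's inequality gives $(1-\varepsilon)\ln M\leq I(U;B^n)+\ln2$. Secrecy and \eqref{eq:afw} give $I(U;E^n)\leq4\varepsilon\ln M+2g(\varepsilon)$. Hence $(1-5\varepsilon)\ln M\leq nI_p^\infty(w)+4$, and so $\overline{P}\leq I_p^\infty$.

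For the quantum converse, we follow \cite{WQ}. Fix $w'>w$ and set $\gamma\equiv1-w/w'$. Decompose the encoded maximally entangled state on $RA^n$ into pure states. By Markov's inequality, components of energy above $w'$ have total weight at most $1-\gamma$, and those of infidelity above $2\varepsilon/\gamma$ have total weight at most $\gamma/2$. Some component has neither defect, and its marginal on $A^n$ has rank at most $M$. Data processing and \eqref{eq:afw}, with $\theta=\sqrt{2\varepsilon/\gamma}$, give
\begin{equation}
(1-2\theta)\ln M\leq nI_c^\infty(w')+g(\theta).
\end{equation}
Thus $\overline{Q}(\cN,G,w)\leq I_c^\infty(w')$. Time sharing with $\psi_*$ shows that $I_c^\infty(w)\geq tI_c^\infty(w')$ for every rational $t\in(0,1)$ with $tw'+(1-t)w_*\leq w$. Letting $w'\downarrow w$ allows $t\uparrow1$, which completes the proof.
\end{proof}

\begin{remark}
Ref.~\cite{WQ} defines the private information through Borel measures on states, for which both Holevo quantities are finite under its hypotheses. This gives the same supremum as $I_p$. To see this, take a finite partition of the states in which one cell has measure at most $1/k$ and all others have diameter at most $1/k$. Replace each cell by its barycenter. The average state is unchanged. Each Holevo quantity does not increase, by convexity of $D$, and it converges as $k\to\infty$, by lower semicontinuity and Fatou's lemma. Theorem~\ref{thm:coding} therefore answers the question of \cite{WQ} as posed there.
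\end{remark}

\begin{theorem}\label{thm:degradable}
If $\cN$ is degradable, then for every energy observable $G$ and every $w>\inf\operatorname{spec}G$, all four capacities equal $I_c(\cN,G,w)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:coding}, it suffices to bound the private information of a finite-rank ensemble on $A^n$ whose average $\rho$ has energy below $w$. Refining the ensemble into pure states adds at least as much to $I(U;B^n)$ as to $I(U;E^n)$, by degradability. So the private information is at most $I_c(\rho,\cN^{\otimes n})$.

As in \cite{DS}, extend the degrading channel to an isometry $B\to E'F$, where $E'$ simulates $E$. For any input $\sigma$, let $c(\sigma)$ be $I(R_\sigma;F|E')$, with $R_\sigma$ purifying $\sigma$. By \eqref{eq:identity}, $c(\sigma)=2I_c(\sigma,\cN)$ when $\sigma$ has finite rank. Let $R$ purify $\rho$, let $\overline\rho$ be the average of the single-use marginals of $\rho$, and set
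\begin{equation}
S_i\equiv E_1\cdots E_{i-1}B_{i+1}\cdots B_n. \label{eq:Si}
\end{equation}
Then
\begin{align}
2I_c(\rho,\cN^{\otimes n})&=\sum_i[I(R;B_iS_i)-I(R;E_iS_i)]=\sum_iI(R;F_i|E_i'S_i)\\
&\leq\sum_iI(RS_i;F_i|E_i')\leq n\,c(\overline\rho).
\end{align}
The first equality is \eqref{eq:identity} written as a telescoping sum. The second equality and the first inequality are the chain rule. For the last inequality, record a uniformly random $i$ in a register $T$. The average of the terms is $I(RS;F|E'T)\leq I(RST;F|E')$, and the extension $RST$ of $\overline\rho$ arises from a purifying system by a channel.

The normalized spectral truncations of $\overline\rho$ eventually have energy at most $w$, and their purifications converge. Lower semicontinuity therefore gives $c(\overline\rho)\leq2I_c(\cN,G,w)$.
\end{proof}

\section{Second-order expansion of entanglement entropy}\label{sec:expansion}

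All spaces in this section are finite-dimensional. We identify a bipartite vector with a matrix $M$ and set $h(M)\equiv-\Tr MM^\dag\ln MM^\dag$. If $\hat M\equiv\left[\begin{smallmatrix}0&M\\M^\dag&0\end{smallmatrix}\right]$ and $f(x)\equiv-x^2\ln x^2$, then $h(M)=\frac12\Tr f(\hat M)$. Since $f$ is continuously differentiable, so is $h$, and its gradient for the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$ is
\begin{equation}
\nabla h(M)=-2(\ln MM^\dag+I)M. \label{eq:gradient}
\end{equation}
We study the remainder
\begin{equation}
r(M;X)\equiv h(M+X)-h(M)-\operatorname{Re}\langle\nabla h(M),X\rangle .
\end{equation}

The Hessian of $h$ is unbounded near small singular values. Expansions about a fixed state, such as those in \cite{GG}, thus do not suffice when $M$ is chosen by a code of arbitrary length. We will show that $r(M;X)$ is nevertheless a quadratic form in $X$ up to $O(\|X\|_2^2)$. The statement is in the spirit of the approximate linearity of $x\ln|x|$ exploited by Kalton and Peck \cite{KP}. The first step allows us to append small blocks to $M$.

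\begin{lemma}\label{lem:padding}
For every matrix $Y$ with the same number of rows as $M$,
\begin{equation}
\big|r([M\ Y];[X\ 0])-r(M;X)\big|\leq4\|X\|_2\|Y\|_2 .
\end{equation}
The same bound holds when rows are appended.
\end{lemma}

\begin{proof}
Set $\sigma\equiv MM^\dag$, $\tau\equiv YY^\dag$, and $\Phi(M)\equiv h([M\ Y])-h(M)$. By \eqref{eq:gradient}, $\nabla\Phi(M)=-2[\ln(\sigma+\tau)-\ln\sigma]M$. Let $(a_i,u_i)$ and $(b_k,u_k')$ be the eigenvalues and eigenvectors of $\sigma$ and $\sigma+\tau$ on their supports. Then
\begin{align}
\tfrac14\|\nabla\Phi(M)\|_2^2&=\sum_{i,k}|\langle u_k'|u_i\rangle|^2a_i\ln^2(b_k/a_i)
\leq\sum_{i,k}|\langle u_k'|u_i\rangle|^2\frac{(b_k-a_i)^2}{b_k}\\
&\leq\Tr\tau(\sigma+\tau)^{-1}\tau\leq\Tr\tau .
\end{align}
The first inequality is $|\ln(b/a)|\leq|b-a|/\sqrt{ab}$. The second uses $(b_k-a_i)\langle u_k'|u_i\rangle=\langle u_k'|\tau|u_i\rangle$, and the third uses $\tau\leq\sigma+\tau$. Thus $\|\nabla\Phi\|_2\leq2\|Y\|_2$ everywhere. The difference of the remainders is $\Phi(M+X)-\Phi(M)-\operatorname{Re}\langle\nabla\Phi(M),X\rangle$, which gives the bound. Taking adjoints gives the claim for rows.
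\end{proof}

\medskip
For matrices $\Gamma,\Gamma'$ of equal size, define a positive operator on Hilbert--Schmidt space by
\begin{equation}
\Lambda[\Gamma,\Gamma'](W)\equiv\Gamma\Gamma^\dag W+W\Gamma'^\dag\Gamma' .
\end{equation}

\begin{lemma}\label{lem:quadratic}
Suppose that $X=YC=C'Y'$, where $\|C\|_\infty,\|C'\|_\infty\leq c$. Set
\begin{equation}
\Gamma\equiv\begin{bmatrix}M&Y\\Y'&0\end{bmatrix},\qquad
\tilde X\equiv\begin{bmatrix}X&0\\0&0\end{bmatrix}.
\end{equation}
Then $\tilde X$ lies in the support of $\Lambda[\Gamma,\Gamma]$, and for an absolute constant $c_0$,
\begin{equation}
\big|r(M;X)+\langle\tilde X,\ln\Lambda[\Gamma,\Gamma]\,\tilde X\rangle\big|
\leq4\|X\|_2(\|Y\|_2+\|Y'\|_2)+[c_0+2\ln(1+c)]\,\|X\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Two applications of Lemma~\ref{lem:padding} replace $r(M;X)$ by $r(\Gamma;\tilde X)$ at the cost of the first error term. Set $\Gamma_1\equiv\Gamma+\tilde X$ and $N\equiv\hat\Gamma_1-\hat\Gamma$. Let $(a_i,u_i)$ and $(b_k,u_k')$ now be complete eigensystems of $\hat\Gamma_1$ and $\hat\Gamma$. As in the usual proof of Klein's inequality,
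\begin{equation}
2r(\Gamma;\tilde X)=\sum_{i,k}|\langle u_i|u_k'\rangle|^2\,[f(a_i)-f(b_k)-f'(b_k)(a_i-b_k)].
\end{equation}
For $a\neq b$, Taylor's formula with $f''(x)=-2\ln x^2-6$ gives
\begin{align}
\frac{f(a)-f(b)-f'(b)(a-b)}{(a-b)^2}&=-3-2\int_0^1(1-t)\ln[b+t(a-b)]^2\,dt\\
&=-\ln(a^2+b^2)+\theta(a,b),
\end{align}
where $\theta$ is homogeneous of degree zero. It is bounded by an absolute constant $c_0$. Indeed, take $a^2+b^2=1$. If $|a-b|\leq\frac12$, the segment from $b$ to $a$ stays at distance at least $\frac1{\sqrt2}-\frac12$ from zero. Otherwise the integral is controlled by $\int_{-1}^1|\ln x^2|\,dx<\infty$. Since $(a_i-b_k)\langle u_i|u_k'\rangle=\langle u_i|N|u_k'\rangle$ and $\|N\|_2^2=2\|X\|_2^2$, we obtain
\begin{equation}
\big|r(\Gamma;\tilde X)+\tfrac12\langle N,\ln\Lambda[\hat\Gamma_1,\hat\Gamma]\,N\rangle\big|\leq c_0\|X\|_2^2 . \label{eq:klein}
\end{equation}

The appended blocks let us eliminate $\Gamma_1$ from this expression, because
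\begin{equation}
\Gamma_1=\Gamma\begin{bmatrix}I&0\\C&I\end{bmatrix}=\begin{bmatrix}I&C'\\0&I\end{bmatrix}\Gamma .
\end{equation}
This shows that the range of $\tilde X$ lies in that of $\Gamma$, which proves the support claim. Both triangular matrices and their inverses have norm at most $1+c$, so that
\begin{equation}
(1+c)^{-2}\hat\Gamma^2\leq\hat\Gamma_1^2\leq(1+c)^2\hat\Gamma^2 .
\end{equation}
The same inequalities relate $\Lambda[\hat\Gamma,\hat\Gamma]$ and $\Lambda[\hat\Gamma_1,\hat\Gamma]$. By operator monotonicity of the logarithm, replacing the latter by the former in \eqref{eq:klein} costs at most $2\ln(1+c)\|X\|_2^2$. Finally, the two off-diagonal blocks of $N$ contribute equally, so that $\frac12\langle N,\ln\Lambda[\hat\Gamma,\hat\Gamma]N\rangle=\langle\tilde X,\ln\Lambda[\Gamma,\Gamma]\tilde X\rangle$.
\end{proof}

\begin{corollary}\label{cor:line}
For all $M,X_1,X_2$ of equal size, there is a real polynomial $\pi$ of degree at most two such that
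\begin{equation}
|r(M;X_1+tX_2)-\pi(t)|\leq c_1(\|X_1\|_2^2+\|X_2\|_2^2)\qquad(-1\leq t\leq1),
\end{equation}
where $c_1$ is an absolute constant.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:quadratic} with $Y=[X_1\ X_2]$, $Y'=\left[\begin{smallmatrix}X_1\\X_2\end{smallmatrix}\right]$, and $c=\sqrt2$. The matrix $\Gamma$ does not depend on $t$.
\end{proof}

\section{Low-energy quantum and private capacity of general channels}\label{sec:low}

We now impose a condition on the observable, but none on the channel.

\begin{condition}\label{cond:G}
The kernel of $G$ is spanned by one unit vector $|0\rangle$, and $\Tr e^{-\beta_0G}<\infty$ for some $\beta_0>0$.
\end{condition}

Such an observable has an eigenbasis $|0\rangle,|1\rangle,\dots$ with energies $0=\omega_0<\omega_1\leq\omega_2\leq\cdots$, which tend to infinity if $\dim A=\infty$. The operator in \eqref{eq:kappa} is $\Delta=V^\dag(I\otimes q-p\otimes I)V$. Since $\Delta|0\rangle=0$ and $\Delta\leq I$, we have
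\begin{equation}
\kappa=\max\Big\{0,\ \sup_x\frac{\langle x|\Delta|x\rangle}{\langle x|G|x\rangle}\Big\}\leq\frac1{\omega_1}, \label{eq:kappa-sup}
\end{equation}
where $x$ ranges over unit vectors of finite energy orthogonal to $|0\rangle$. The numerator is the probability that $x$ takes the receiver outside the support of its ground-state output, minus the corresponding probability for the environment.

\begin{theorem}\label{thm:low}
Let $G$ satisfy Condition~\ref{cond:G}, and let $\cN$ be any channel. As $w\to0$, both $Q(\cN,G,w)$ and $P(\cN,G,w)$ equal
\begin{equation}
\kappa\,w\ln(1/w)+o\big(w\ln(1/w)\big).
\end{equation}
If $A$ and $B$ are finite-dimensional, the remainder is $O(w)$.
\end{theorem}

Rescaling $G$ and $w$ together leaves this statement unchanged, so we take $\omega_1=1$. Since $Q\leq P$, it suffices to bound $Q$ from below and $P$ from above.

\subsection{Achievability}

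We adapt the perturbation of \cite{Siddhu,SD} so that it allows infinite output entropies; see also the related limit in \cite{Audenaert}. Fix $x$ as in \eqref{eq:kappa-sup}. Send $x$ with probability $\varepsilon\equiv w/\langle x|G|x\rangle$, and send $|0\rangle$ otherwise. By Theorem~\ref{thm:coding} and \eqref{eq:identity}, $Q\geq I(U;B)-I(U;E)$ for this binary ensemble.

The measurement $\{p,I-p\}$ gives its second outcome only if $x$ was sent, and then with probability $b\equiv1-\langle x|\cN^\dag(p)|x\rangle$. Data processing gives
\begin{equation}
I(U;B)\geq b\,\varepsilon\ln(1/\varepsilon)-\varepsilon\ln2 . \label{eq:bob}
\end{equation}

Let $\sigma_0$ and $\sigma_1$ be the two environment states, and let $\sigma_\varepsilon$ be their average. Since $\sigma_\varepsilon\geq(1-\varepsilon)\sigma_0$, we have $I(U;E)\leq\varepsilon+\varepsilon D(\sigma_1\|\sigma_\varepsilon)$. Let $q'$ project onto the eigenvalues of $\sigma_0$ that are at least $\lambda>0$. Then
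\begin{equation}
q'\sigma_1q'\leq\sigma_0/\lambda,\qquad(I-q')\sigma_1(I-q')\leq2\sigma_1+2\sigma_0/\lambda .
\end{equation}
Split $\xi\equiv V|x\rangle$ into the orthogonal vectors $\xi'\equiv(I\otimes q')\xi$ and $\xi''\equiv\xi-\xi'$, and set $y\equiv\|\xi''\|^2$. For $\varepsilon\leq\lambda/4\leq1/4$, the inequalities above show that the marginal on $E$ of
\begin{equation}
\Sigma\equiv\tfrac{\varepsilon}{2}|\xi''\rangle\langle\xi''|+\tfrac{\lambda}{4}|\xi'\rangle\langle\xi'|
\end{equation}
is at most $\sigma_\varepsilon$. Monotonicity of relative entropy, in its second argument and under partial trace, gives
\begin{equation}
D(\sigma_1\|\sigma_\varepsilon)\leq-\langle\xi|\ln\Sigma|\xi\rangle\leq y\ln(1/\varepsilon)+\ln(8/\lambda).
\end{equation}
Together with \eqref{eq:bob}, this yields $Q\geq(b-y)\varepsilon\ln(1/\varepsilon)-\varepsilon\ln(16e/\lambda)$.

As $\lambda\downarrow0$, the coefficient $b-y$ increases to $\langle x|\Delta|x\rangle$. Optimizing over $x$ proves the lower bound. In finite dimensions, we can take $q'=q$ and an optimal $x$, which gives the remainder $O(w)$.

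\subsection{Entropy differences for one channel use}

Enlarging the output spaces if necessary, we choose bases of $B$ and $E$ with a common index set $\{1,2,\dots\}$ such that
\begin{equation}
V|0\rangle=\sum_a\sqrt{\lambda_a}\,|a\rangle_B|a\rangle_E .
\end{equation}
Then $p$ and $q$ are the same diagonal matrix, with entries $p_a=1$ if $\lambda_a>0$ and $p_a=0$ otherwise. Let $\Pi_k$ project onto the first $k$ basis vectors, and set $V_k\equiv(\Pi_k\otimes\Pi_k)V$.

Throughout this subsection, $\psi$ is a vector of norm at most one on $A$ and some finite-dimensional side systems. It occupies finitely many energy levels, and its energy is $\langle\psi|G|\psi\rangle\leq w$. For a side system $Z$, let $Z^c$ consist of the other side systems, and write
\begin{equation}
\psi=\sum_j|j\rangle\otimes\chi_j,\qquad\sum_{j\geq1}\|\chi_j\|_2^2\leq w,
\end{equation}
with each $\chi_j$ viewed as a matrix across $Z|Z^c$.

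Let $L:A\to BE$ be a linear map into a finite block of basis vectors. View $v_j\equiv L|j\rangle$ as a matrix across $B|E$, and suppose that $v_0$ is diagonal with entries in $[0,1]$. We define
\begin{equation}
D_Z(L)\equiv H(BZ)_{L\psi}-H(EZ)_{L\psi}.
\end{equation}
Set $M\equiv v_0\otimes\chi_0$, $X\equiv\sum_{j\geq1}v_j\otimes\chi_j$, and $X^\sharp\equiv\sum_{j\geq1}v_j^T\otimes\chi_j$. The vector $L\psi$ has matrix $M+X$ across $BZ|EZ^c$ and matrix $M+X^\sharp$ across $EZ|BZ^c$. By \eqref{eq:gradient}, $\nabla h(M)$ is a sum of tensor products whose first factors are diagonal. It therefore has the same inner product with $X$ and with $X^\sharp$. The zeroth-order and first-order terms cancel, leaving
\begin{equation}
D_Z(L)=r(M;X)-r(M;X^\sharp). \label{eq:cancel}
\end{equation}

The next lemma shows that this difference is approximately linear in the operator $\Delta$ associated with $L$. Its coefficient is the same for all $L$.

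\begin{lemma}\label{lem:linear}
Fix $m$, $\psi$, and $Z$. There is a Hermitian operator $J_Z$ on $A_m\equiv\operatorname{span}\{|1\rangle,\dots,|m\rangle\}$ with the following property. Suppose that $v_j=0$ for $j>m$, and that $v_1,\dots,v_m$ have Hilbert--Schmidt norm at most one and are supported in the first $d$ rows and columns. Let $p_L$ be the support projection of $v_0$, and let $\Delta_L$ be the compression of $L^\dag(I\otimes p_L-p_L\otimes I)L$ to $A_m$. Then
\begin{equation}
|D_Z(L)-\Tr\Delta_LJ_Z|\leq Cw,
\end{equation}
where $C$ depends only on $m$, $d$, and the first $d$ diagonal entries of $v_0$.
\end{lemma}

\begin{proof}
Let $\chi_{\rm row}\equiv[\chi_1\cdots\chi_m]$, and let $\chi_{\rm col}$ be the corresponding block column. For $\alpha,\beta\in\{0,1\}$ and $1\leq j,k\leq m$, define
\begin{equation}
\Gamma^{\alpha}\equiv\begin{bmatrix}\alpha\chi_0&\chi_{\rm row}\\\chi_{\rm col}&0\end{bmatrix},\qquad
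K^{\alpha\beta}_{jk}\equiv-\langle\tilde\chi_j,\ln\Lambda[\Gamma^\alpha,\Gamma^\beta]\,\tilde\chi_k\rangle,
\end{equation}
where $\tilde\chi_j$ is $\chi_j$ placed in the upper left corner. It lies in the support of each $\Lambda[\Gamma^\alpha,\Gamma^\beta]$. We take $J_Z\equiv(K^{01}-K^{10})^T$, which does not involve $L$.

Write $\alpha_a$ for the diagonal entries of $p_L$. For $a\leq d$, set $s_a\equiv(v_0)_{aa}$ if $\alpha_a=1$ and $s_a\equiv1$ otherwise. Set $s_a\equiv0$ for $a>d$. Let $s\equiv\operatorname{diag}(s_a)$ and $s_{\min}\equiv\min_{a\leq d}s_a$. We apply Lemma~\ref{lem:quadratic} with
\begin{equation}
Y=s\otimes\chi_{\rm row},\qquad Y'=s\otimes\chi_{\rm col}.
\end{equation}
Its hypothesis holds with $c=\sqrt m/s_{\min}$: the $j$th blocks of the two factors are $s^{-1}v_j\otimes I$ and $v_js^{-1}\otimes I$. Moreover, $\|Y\|_2^2,\|Y'\|_2^2\leq dw$ and $\|X\|_2^2\leq mw$.

The resulting matrix $\Gamma$ is a direct sum over $a$, with summand $s_a\Gamma^{\alpha_a}$ for $a\leq d$. Thus $\Lambda[\Gamma,\Gamma]$ preserves each block $(a,b)$. For $a,b\leq d$, its restriction to that block lies between $s_{\min}^2\Lambda[\Gamma^{\alpha_a},\Gamma^{\alpha_b}]$ and $\Lambda[\Gamma^{\alpha_a},\Gamma^{\alpha_b}]$. The $(a,b)$ block of $X$ is $\sum_j(v_j)_{ab}\chi_j$. With $z_{ab}\equiv((v_j)_{ab})_{j=1}^m$, operator monotonicity of the logarithm gives
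\begin{equation}
r(M;X)=\sum_{a,b\leq d}z_{ab}^\dag K^{\alpha_a\alpha_b}z_{ab}+O(w).
\end{equation}
The same argument for $X^\sharp$ gives this sum with $K^{\alpha_b\alpha_a}$ in place of $K^{\alpha_a\alpha_b}$. Terms with $\alpha_a=\alpha_b$ cancel in \eqref{eq:cancel}, and so
\begin{equation}
D_Z(L)=\sum_{a,b\leq d}(\alpha_b-\alpha_a)\,z_{ab}^\dag(K^{01}-K^{10})z_{ab}+O(w).
\end{equation}
Since $(\Delta_L)_{jk}=\sum_{a,b}(\alpha_b-\alpha_a)\overline{(v_j)_{ab}}(v_k)_{ab}$, the sum equals $\Tr\Delta_LJ_Z$.
\end{proof}

\medskip
Now take four disjoint side systems $S,T,U,U'$, and define
\begin{equation}
\cF(L)\equiv D_S(L)-D_{SU}(L)+D_T(L)-D_{TU'}(L).
\end{equation}
We also use the increasing concave function $\ell(w)\equiv w\ln(1+1/w)$.

\begin{proposition}\label{prop:one}
For every $\delta\in(0,1)$, there are constants $d$ and $C_\delta$, depending only on $V$, $G$, and $\delta$, such that for all $k\geq d$, all $w>0$, and all $\psi$ as above,
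\begin{equation}
\cF(V_k)\leq(2\kappa+200\delta)\,\ell(w)+C_\delta w . \label{eq:one}
\end{equation}
If $A$, $B$, and $E$ are finite-dimensional, then $\cF(V)\leq2\kappa\ell(w)+Cw$.
\end{proposition}

\begin{proof}
Choose $m$ such that $\omega_j\geq\delta^{-2}$ for all $j>m$, and let $\Pi^A$ project onto the levels $0,\dots,m$. Choose $d$ such that $\|(V-V_d)\Pi^A\|_\infty\leq\delta$. Below, $C$ denotes constants that depend only on $V$, $G$, and $\delta$. We first treat the map $L'$ defined by
\begin{equation}
L'|0\rangle\equiv V_k|0\rangle,\qquad L'|j\rangle\equiv V_d|j\rangle\ \ (1\leq j\leq m),\qquad L'|j\rangle\equiv0\ \ (j>m).
\end{equation}

Set $J\equiv J_S-J_{SU}+J_T-J_{TU'}$. By Lemma~\ref{lem:linear}, $\cF(L')\leq\Tr\Delta_{L'}J+Cw$. Because $J$ does not depend on the map, we can bound it by testing it on simple maps. For a unit vector $x\in A_m$, let
\begin{equation}
L_x\equiv|1\rangle_B|1\rangle_E\langle0|+|2\rangle_B|1\rangle_E\langle x| .
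\end{equation}
Here $\Delta_{L_x}=|x\rangle\langle x|$ and $D_Z(L_x)=H(B|Z)$. Therefore
\begin{equation}
0\leq\cF(L_x)=H(B|S)-H(B|SU)+H(B|T)-H(B|TU')\leq2H(B).
\end{equation}
The lower bound is strong subadditivity. The upper bound follows from subadditivity and from weak monotonicity for the disjoint systems $SU$ and $TU'$. The state of $B$ has diagonal entries $\|\chi_0\|_2^2\leq1$ and $\varepsilon_x\equiv\|\langle x|\psi\|^2\leq w$, so that $H(B)\leq\ell(\varepsilon_x)+w$. Lemma~\ref{lem:linear}, applied to $L_x$ with $d=2$, now gives
\begin{equation}
-Cw\leq\langle x|J|x\rangle\leq2\ell(\varepsilon_x)+Cw\qquad\text{for all unit }x\in A_m . \label{eq:J}
\end{equation}

The projection $\Pi_d\otimes\Pi_d$ commutes with $I\otimes q-p\otimes I$. Hence $\Delta_{L'}$ differs from the compression of $\Delta$ by at most $\delta^2$ in norm. It follows that $\Delta_{L'}\leq(\kappa+\delta^2)G$ on $A_m$. By \eqref{eq:J}, $J+CwI$ is positive, and we may take the trace of this operator inequality against it. With $\varepsilon_j\equiv\|\chi_j\|_2^2$, we obtain
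\begin{equation}
\cF(L')\leq2(\kappa+\delta^2)\sum_{j=1}^m\omega_j\ell(\varepsilon_j)+Cw\leq2(\kappa+\delta^2)\ell(w)+Cw . \label{eq:core}
\end{equation}
The last step uses concavity: with $\gamma\equiv\sum_{j=1}^m\omega_j\geq1$, the sum is at most $\gamma\ell(w/\gamma)\leq\ell(w)+w\ln\gamma$. In finite dimensions, take $m$ and $d$ maximal. Then $L'=V$ and the term $\delta^2$ is absent, which proves the last claim of the proposition.

It remains to restore the discarded part of $V_k$. We do so by enlarging it and then interpolating. For $|t|\leq1$, set
\begin{equation}
L_t\equiv L'+\frac t\delta(V_k-L'),\qquad\Theta\equiv\Pi^A+\frac1\delta(I-\Pi^A),
\end{equation}
so that $L_0=L'$ and $L_\delta=V_k$. All these maps agree on $|0\rangle$. The choices of $m$ and $d$ give
\begin{equation}
\|(V_k-L')\Theta^{-1}\|_\infty\leq2\delta,\qquad\|L_t\Theta^{-1}\|_\infty\leq4,\qquad
\Theta^2\leq G\ \text{ on }|0\rangle^\perp .
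\end{equation}
The perturbation $X$ belonging to $L_t$ thus has the form $X_1+tX_2$, with $\|X_1\|_2^2\leq w$ and $\|X_2\|_2^2\leq4w$. The same holds for $X^\sharp$. Apply Corollary~\ref{cor:line} to the eight remainders that make up $\cF(L_t)$ through \eqref{eq:cancel}. We obtain a polynomial $\pi$ of degree at most two with
\begin{equation}
|\cF(L_t)-\pi(t)|\leq40c_1w\qquad(|t|\leq1). \label{eq:poly}
\end{equation}

To bound $\pi$, let $\sigma\equiv\Theta\psi_A\Theta$, where $\psi_A$ is the marginal of $\psi$, and let $G'\equiv G\Theta^{-2}$. Then $\Tr\sigma\leq1+w$ and $\Tr G'\sigma\leq w$. The nonzero eigenvalues of $G'$ satisfy $\omega_j'\geq\max\{1,\delta^2\omega_j\}$. For $\beta\equiv\beta_0\delta^{-2}+\ln(1+1/w)$, we therefore have
\begin{equation}
\Tr e^{-\beta G'}\leq1+\frac w{1+w}\Tr e^{-\beta_0G}.
\end{equation}
The Gibbs variational principle yields
\begin{equation}
H(\sigma)\leq\beta\Tr G'\sigma+(\Tr\sigma)\ln\Tr e^{-\beta G'}\leq\ell(w)+Cw .
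\end{equation}
By \eqref{eq:apriori} and \eqref{eq:contract}, each $|D_Z(L_t)|$ is at most $16H(\sigma)$. Hence $|\pi(t)|\leq64\ell(w)+Cw$ for $|t|\leq1$.

Every polynomial of degree at most two satisfies $|\pi(\delta)-\pi(0)|\leq3\delta\max\{|\pi(-1)|,|\pi(0)|,|\pi(1)|\}$. Using \eqref{eq:poly} once more, we find that
\begin{equation}
\cF(V_k)\leq\cF(L')+192\delta\,\ell(w)+Cw .
\end{equation}
Together with \eqref{eq:core}, this proves \eqref{eq:one}.
\end{proof}

\subsection{Converse}

The last step is a telescoping sum of the kind used by Csisz\'ar and K\"orner \cite{CK}, taken in both orders. It leads to a single-use expression with quantum side information, as does the symmetric side-channel bound of \cite{SSW}.

\medskip
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:low}]
Consider a finite ensemble $\{\mu_u,\rho_u\}$ on $A^n$. Let $w_i$ be the average energy of its $i$th input, with $\frac1n\sum_iw_i\leq w$. We may assume that every input occupies finitely many levels. Indeed, the local channel that keeps the levels up to a cutoff and sends the others to $|0\rangle$ does not raise the energy. By \eqref{eq:afw}, its effect on the private information vanishes as the cutoff grows.

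Purify the ensemble as
\begin{equation}
\Psi\equiv\sum_u\sqrt{\mu_u}\,|u\rangle_U|u\rangle_{U'}|\psi_u\rangle_{RA^n}.
\end{equation}
For the vector $V_k^{\otimes n}\Psi$, set
\begin{equation}
\mathcal{I}_k\equiv[H(B^n)-H(E^n)]-[H(B^nU)-H(E^nU)].
\end{equation}
This quantity is unchanged when $U'$ replaces $U$. By \eqref{eq:afw}, it converges to the private information of the ensemble as $k\to\infty$.

Let $S_i$ be as in \eqref{eq:Si}, and let $T_i\equiv B_1\cdots B_{i-1}E_{i+1}\cdots E_n$. These systems are disjoint, and
\begin{equation}
H(B^n)-H(E^n)=\sum_i[H(B_iS_i)-H(E_iS_i)]=\sum_i[H(B_iT_i)-H(E_iT_i)].
\end{equation}
The same identities hold with $U$ or $U'$ included in every entropy. Using $U$ with the first sum and $U'$ with the second, we obtain
\begin{equation}
2\mathcal{I}_k=\sum_{i=1}^n\cF_i(V_k).
\end{equation}
Here $\cF_i$ has side systems $S_i,T_i,U,U'$ and is evaluated on the vector obtained from $\Psi$ by applying $V_k$ to every input except $A_i$. Since $V_k$ is a contraction, this vector has norm at most one and energy at most $w_i$ on $A_i$. (If $w_i=0$, then $\cF_i(V_k)=0$.) Proposition~\ref{prop:one} and the concavity of $\ell$ give
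\begin{equation}
\frac1n\mathcal{I}_k\leq(\kappa+100\delta)\ell(w)+\tfrac12C_\delta w .
\end{equation}
The constants do not depend on $k$, $n$, or the ensemble. By Theorem~\ref{thm:coding}, for all $w>0$,
\begin{equation}
P(\cN,G,w)\leq(\kappa+100\delta)\ell(w)+\tfrac12C_\delta w . \label{eq:converse}
\end{equation}
Divide by $w\ln(1/w)$, let $w\to0$, and then let $\delta\to0$. In finite dimensions, the second part of Proposition~\ref{prop:one} gives $P\leq\kappa\ell(w)+Cw$ directly.
\end{proof}

\medskip
The finite-dimensional bound holds for every $w>0$, and so it has the following consequence.

\begin{corollary}\label{cor:cost}
Let $\cN$ be finite-dimensional, and let $G$ satisfy Condition~\ref{cond:G}. The capacities per unit cost, $\sup_{w>0}Q(\cN,G,w)/w$ and $\sup_{w>0}P(\cN,G,w)/w$, are both finite if $\cNc^\dag(q)\leq\cN^\dag(p)$. Otherwise both are infinite.
\end{corollary}

\begin{remark}
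The bound \eqref{eq:converse} still holds if the sender may use any finite-dimensional antidegradable channel at no cost. Let $W$ and $W'$ be the receiver's and the environment's outputs of this helper, so that $W$ can be simulated from $W'$. Then $I(U;B^nW)-I(U;E^nW')$ is at most each of
\begin{equation}
I(U;B^nW)-I(U;E^nW),\qquad I(U';B^nW')-I(U';E^nW').
\end{equation}
The proof applies with $W$ added to every $S_i$ and $W'$ to every $T_i$. Thus the helpers used for superactivation in \cite{SY} cannot change $\kappa$.
\end{remark}

\section{Application to Gaussian quantum channels}\label{sec:gaussian}

Let $\cN$ be a bosonic Gaussian channel with finitely many modes and input annihilation operators $\hat a_j$. Take
\begin{equation}
G=\sum_{j,k}\Omega_{jk}\hat a_j^\dag\hat a_k,\qquad\Omega>0,
\end{equation}
which satisfies Condition~\ref{cond:G}. Every positive-definite quadratic Hamiltonian has this form after a Gaussian change of input modes and subtraction of the ground energy.

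Realize $\cN$ by a Gaussian unitary acting on the input and on ancillary vacuum modes \cite{CEGH}. In suitable normal modes, the receiver's output for the vacuum input is a product of vacuum states and thermal states of positive temperature. Let $\hat b_l$ be the annihilation operators of the vacuum factors, in the Heisenberg picture. Define
\begin{equation}
(K_B)_{lj}\equiv[\hat b_l,\hat a_j^\dag],\qquad T_B\equiv K_B^\dag K_B,
\end{equation}
with $T_B=0$ if there are no vacuum factors. Define $T_E$ in the same way for the environment.

\begin{theorem}\label{thm:gaussian}
For every such Gaussian channel, \eqref{eq:law} holds with
\begin{equation}
\kappa=\max\big\{0,\ \lambda_{\max}\big(\Omega^{-1/2}(T_B-T_E)\Omega^{-1/2}\big)\big\}. \label{eq:gauss}
\end{equation}
\end{theorem}

\begin{proof}
Thermal states of positive temperature have full support, so that $p$ projects onto the joint vacuum of the modes $\hat b_l$. Each $\hat b_l$ annihilates the vacuum of the input and the ancillas. It is therefore a linear combination of their annihilation operators alone. In the Heisenberg picture, $p$ is then the second quantization of the one-photon projection onto the orthogonal complement of these modes. Compressing to the ancillary vacuum shows that $\cN^\dag(p)$ acts as $(I-T_B)^{\otimes k}$ on the $k$-photon sector, with $0\leq T_B\leq I$. The same holds for the environment. Hence $\Delta$ acts on that sector as
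\begin{equation}
(I-T_E)^{\otimes k}-(I-T_B)^{\otimes k}.
\end{equation}

Let $\kappa_1$ be the right side of \eqref{eq:gauss}. The one-photon sector gives $\kappa\geq\kappa_1$. For the reverse inequality, set $R_t\equiv I-(1-t)T_B-tT_E$ for $t\in[0,1]$. Then $0\leq R_t\leq I$, and
\begin{equation}
\frac{d}{dt}R_t^{\otimes k}=\sum_{i=1}^kR_t^{\otimes(i-1)}\otimes(T_B-T_E)\otimes R_t^{\otimes(k-i)}\leq\kappa_1\sum_{i=1}^k\Omega_i .
\end{equation}
The last sum is the action of $G$ on the $k$-photon sector. Integrating over $t$ gives $\Delta\leq\kappa_1G$.
\end{proof}

\subsection{Special cases: Pure loss, amplification, and thermal noise}

For a multimode pure-loss channel with amplitude transmission matrix $K$, we have $T_B=K^\dag K$ and $T_E=I-K^\dag K$. Thus
\begin{equation}
\kappa=\max\big\{0,\ \lambda_{\max}\big(\Omega^{-1/2}(2K^\dag K-I)\Omega^{-1/2}\big)\big\}.
\end{equation}
For one mode of transmissivity $\eta\geq\frac12$ and $\Omega=1$, this is $2\eta-1$, in agreement with the exact formula $g(\eta w)-g((1-\eta)w)$ \cite{WQ}. The result also covers transmissivities on both sides of $\frac12$ with $\Omega$ not commuting with $K^\dag K$. In that case the channel is not degradable, and the energy constraint couples its good and bad modes.

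If every normal mode of the vacuum output is thermally occupied, then $T_B=0$ and $\kappa=0$. This applies to single-mode amplifiers of gain above one and to thermal attenuators. For the thermal attenuator with a weak bath, Zhuang's estimate \cite{Zhuang} is more precise, since it bounds the finite rate per photon.

\section{Discussion of non-Gaussian channels and the limits of the formula}\label{sec:discussion}

The loss-dephasing channel \cite{Leviant} follows pure loss of transmissivity $\eta$ by the map $|j\rangle\langle k|\mapsto e^{-\gamma(j-k)^2/2}|j\rangle\langle k|$. Its vacuum outputs are pure. The environment remains in its vacuum output only if no photon is lost and the dephasing register is unchanged. Hence $\Delta$ is diagonal in the number basis, with
\begin{equation}
\langle j|\Delta|j\rangle=\eta^je^{-\gamma j^2}-(1-\eta)^j\leq(\eta e^{-\gamma})^j-(1-\eta)^j .
\end{equation}
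The right side is at most $j\max\{0,\eta e^{-\gamma}-(1-\eta)\}$, and the inequality displayed is an equality at $j=1$. For the photon number operator $\hat n$, or any power $\hat n^s$ with $s\geq1$, we conclude that
\begin{equation}
\kappa=\max\{0,\ \eta(1+e^{-\gamma})-1\}.
\end{equation}

The $O(w)$ remainder in Theorem~\ref{thm:low} contains the whole unconstrained capacity problem. Let $\mathcal{M}$ be a finite-dimensional channel with input $A'$. Add an input $|0\rangle$ orthogonal to $A'$, and let it produce a new orthogonal flag at both the receiver and the environment. Let $G$ project onto $A'$. The resulting channel $\cN$ has $\Delta=0$.

Both outputs of $\cN^{\otimes n}$ reveal the set $\mathcal{O}$ of uses whose input was in $A'$. The coherent or private information of a block is thus an average of the corresponding informations of $\mathcal{M}^{\otimes|\mathcal{O}|}$, and the mean of $|\mathcal{O}|$ is at most $nw$. Time sharing attains the resulting bound, so that
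\begin{equation}
Q(\cN,G,w)=wQ(\mathcal{M}),\qquad P(\cN,G,w)=wP(\mathcal{M})\qquad(0<w\leq1).
\end{equation}
Regularization \cite{Cubitt} and the gap between $P$ and $Q$ \cite{HHHLO} therefore both reappear at order $w$.

Neither part of Condition~\ref{cond:G} can be omitted. Suppose first that the partition function is infinite for every $\beta$. The maximal input entropy at energy $w$ is concave in $w$. If it were finite at some $w>0$, a supporting line and the Gibbs variational principle would make some partition function finite. So the identity channel has infinite capacity at every $w>0$.

For a degenerate ground state, take a qutrit input with
\begin{equation}
V|0\rangle=|00\rangle,\qquad V|\pm\rangle=\frac{|10\rangle\pm|01\rangle}{\sqrt2},\qquad G=|-\rangle\langle-| .
\end{equation}
On the ground space, the channel is symmetric and has zero capacity. An equal mixture of $|0\rangle$ and $\sqrt{1-t}\,|+\rangle+\sqrt t\,|-\rangle$ has energy $t/2$ and sees amplitude damping of transmissivity $\frac12+\sqrt{t(1-t)}$. Its coherent information is $(\ln3+o(1))\sqrt t$. The capacity then grows at least like $\sqrt w$.

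\section{Conclusion}\label{sec:conclusion}

We have shown that the energy-constrained quantum and private coding theorems, and the single-letter formula for degradable channels, need no thermodynamic hypothesis. Under Condition~\ref{cond:G}, we have also determined the coefficient of $w\ln(1/w)$ in both capacities of every channel. At this order, quantum and private communication have the same rate, and the coherent information of a mixture of the ground state with one excited state comes arbitrarily close to it.

Several questions remain open. When $\kappa=0$, Theorem~\ref{thm:low} gives only an upper bound on the order of the capacities, and it does not decide whether they are positive. In infinite dimensions, we have not identified the channels for which the remainder is $O(w)$. It would also be useful to know whether the next term is single-letter when $\kappa>0$ and the maximizer in \eqref{eq:kappa-sup} is unique. Finally, the example above suggests a different law for degenerate ground spaces, with a leading term of order $\sqrt w$.

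\end{document}
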